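\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{exam}[thm]{EXAMPLE}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathfrak C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pf}{\mathcal P_{\rm fin}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ath}{arctanh}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\bf #1:} }
\newcommand{\epf}{\hfill\rule{0.25cm}{0.25cm}\medskip}

\begin{document}

\title{BEST CONSTANTS IN BRASCAMP-LIEB INEQUALITIES FOR CLIFFORD ALGEBRAS}
\author{Claude}
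\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant, for all subspaces and all exponents, in the
Brascamp-Lieb inequality for Clifford algebras with anticommuting parameters:
It is determined by Gaussians. Without parameters, we show that Gaussians do
not suffice, we prove bounds on the constant that are attained in a new range
of exponents, and for even operators we enlarge the range in which the
constant is $1$.
\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 47C15, 15A45, 26D15}
\leftline{\footnotesize\qquad Key Words: best constants, Clifford algebras, conditional entropy}

\section{Introduction}

\subsection{Best constants in the context of ordinary Lebesgue integration}

This paper is about the best constants in the Brascamp-Lieb (B-L)
inequalities that Carlen and Lieb \cite{CL} proved for Clifford algebras.

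The model for these is the generalized Young's inequality
\begin{equation}\label{classical}
\int_{\R^n}e^{-x\cdot hx}\prod_{j=1}^N f_j(P_jx)\,\dd x\le C\prod_{j=1}^N\|f_j\|_{p_j}\ ,
\end{equation}
where $h\ge0$ and $P_j$ is the orthogonal projection onto a subspace $V_j$.
There are two kinds of theorems about its constant. One kind gives a
geometric condition under which $C=1$ \cite{Ball,B}. The other kind covers
all cases at once: Whatever the subspaces and the exponents, the best
constant is found by testing (\ref{classical}) on Gaussians. This was proved
for one dimensional subspaces in \cite{BL}, and in general by Lieb
\cite{L90}. For Clifford algebras, the theorem of \cite{CL} is of the first
kind. We shall prove one of the second kind.

\subsection{The generalized Young's inequality in Clifford algebras}

For a finite dimensional Euclidean space $U$, let $\CC(U)$ be the Clifford
algebra generated by self-adjoint elements $Q(v)$, linear in $v\in U$, with
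$Q(v)^2=|v|^2$. We write $Q_a$ for the generators belonging to an orthonormal
basis. The normalized trace $\tau$ vanishes on every non constant monomial in
distinct $Q_a$. An element is {\em even} or {\em odd} if all of its monomials
have even or odd degree.

Throughout, $V_1,\dots,V_N$ are subspaces of $A=\R^n$, $1\le p_j<\infty$, and
$$c_j=\frac1{p_j}\ ,\qquad T=\sum_{j=1}^Nc_jP_j\ .$$
Let $C$ be the least constant such that
\begin{equation}\label{CLineq}
\tau\Big(\exp\Big[\sum_{j=1}^NH_j\Big]\Big)\le C\prod_{j=1}^N\big(\tau\,e^{p_jH_j}\big)^{1/p_j}
\end{equation}
for all self-adjoint $H_j\in\CC(V_j)$. Let $C_{\rm ev}$ be the least constant
when the $H_j$ are required to be even, as Hamiltonians of Fermi systems are.
Evidently $1\le C_{\rm ev}\le C$. The theorem of Carlen and Lieb says that
$C=1$ if and only if $T\le I$.

\subsection{The inequality with parameters}

In (\ref{classical}) one may let the $f_j$ depend on a common parameter, and
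take the supremum of each integral over that parameter. This does not change
the constant. In a Clifford algebra the natural parameters are further
generators, and these do change the constant.

Let $M$ be a finite dimensional Euclidean space. For self-adjoint
$H\in\CC(A\oplus M)$ define
$$Z_M(H)=\sup\big\{\tau\big(e^{H+\ln\omega}\big)\ :\ \omega\in\CC(M),\ \omega>0,\ \tau(\omega)=1\big\}\ .$$
This is the analog of $\sup_m\int e^{H(x,m)}\dd x$, and it is $\tau(e^H)$
when $M=0$. The role of the Gaussian kernel is played by the quadratic element
$$K_h=\frac12\sum_{a,b=1}^nh_{ba}Q_aQ_b\ ,$$
where $h$ is a purely imaginary Hermitian matrix.

\begin{defi}
$C_*(h)$ is the least constant such that
\begin{equation}\label{param}
\boxed{\ Z_M\Big(K_h+\sum_{j=1}^NH_j\Big)\le C_*(h)\prod_{j=1}^NZ_M(p_jH_j)^{1/p_j}\ }
\end{equation}
for every $M$ and all self-adjoint $H_j\in\CC(V_j\oplus M)$.
\end{defi}

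In particular, $C\le C_*(0)$. To give the value of $C_*(h)$, let $\PP$ be the
set of measures $\mu$ on $[-1,1]$, with values in the positive semidefinite
$n\times n$ matrices, that have total mass $I$ and satisfy
$\mu(-B)=\overline{\mu(B)}$. This set is convex and weakly compact. The
measures with finite support in $(-1,1)$ form a dense subset $\Pf$. For
$0\le s<1$ put
$$G_\mu(s)=\int\frac{\mu(\dd y)}{1-sy}\ ,\qquad R_\mu(s)=G_\mu(s)^{-1}\ ,\qquad Y_\mu=\int y\,\mu(\dd y)\ .$$
With $R|_V$ denoting the compression of $R$ to the complexification of $V$,
define
\begin{equation}\label{Phi}
\Phi(\mu)=\frac12\int_0^1\Big[\ln\det R_\mu(s)-\sum_{j=1}^Nc_j\ln\det\big(R_\mu(s)|_{V_j}\big)\Big]\frac{\dd s}{s^2}+\frac12\tr(hY_\mu)\ .
\end{equation}
The expression in brackets is the one that appears in Lieb's theorem. Let
$\Phi'(\mu;\nu)$ denote the right derivative of
$\Phi((1-\epsilon)\mu+\epsilon\nu)$ at $\epsilon=0$. Our main result is:

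\begin{thm}\label{main}
For all subspaces $V_j$, all exponents $p_j$ and all $h$,
\begin{equation}\label{mainformula}
\boxed{\ \ln C_*(h)=\max_{\mu\in\PP}\Phi(\mu)\ }
\end{equation}
and the constant in (\ref{param}) is unchanged if the $H_j$ are restricted to
be even polynomials of degree at most two. A measure $\mu\in\PP$ is a
maximizer if and only if
\begin{equation}\label{stat}
\Phi'(\mu;\nu)\le0\qquad\text{for all }\nu\in\Pf\ .
\end{equation}
\end{thm}

Since a first order condition decides maximality, the theorem yields explicit
criteria. One of these extends the theorem of Carlen and Lieb from the trace
to any faithful Gaussian state. For a purely imaginary Hermitian $Y$ with
$\|Y\|<1$, the {\em Gaussian density} $\sigma_Y$ is the multiple of
$\exp K_{\ath Y}$ with unit trace. Let
$$\varphi_y(x)=\frac{\ath x-\ath y}{x-y}=\frac12\int_{-1}^1\frac{\dd s}{(1-sx)(1-sy)}\ .$$

\begin{thm}\label{reference}
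Let $Y_j=Y|_{V_j}$. Then
\begin{equation}\label{refineq}
Z_M\Big(\ln\sigma_Y+\sum_{j=1}^NH_j\Big)\le\prod_{j=1}^NZ_M\big(\ln\sigma_{Y_j}+p_jH_j\big)^{1/p_j}
\end{equation}
for every $M$ and all self-adjoint $H_j\in\CC(V_j\oplus M)$ if and only if
$$\sum_{j=1}^Nc_j\,\varphi_y(Y_j)P_j\le\varphi_y(Y)\qquad\text{for all }-1<y<1\ .$$
\end{thm}

For $Y=0$ this condition is $T\le I$.

The closest earlier results concern Bosons. Berta, Sutter and Walter
\cite{BSW} extended the duality of \cite{CL} to relative entropies, and
proved a geometric Bosonic B-L inequality. De Palma and Trevisan \cite{DT}
allowed a quantum memory, which corresponds to our $M$, and showed that under
a scaling condition the best constant is the classical one. Their heat flow
ends at infinite covariance, a limit that has no counterpart for Fermions.
Gaussian optimality for several Bosonic problems without memory has recently
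been obtained in \cite{OAI,GA}. Our proof uses a rotation of two copies of
the system together with the chain rule for entropy. That device comes from
\cite{L90} and, in entropic form, from Geng and Nair \cite{GN}.

\subsection{The inequality without parameters}

One would like to have the Gaussian principle for (\ref{CLineq}) itself. It
holds trivially when every $V_j$ has dimension at most two. It fails in
dimension three.

\begin{prop}\label{fano}
Let $V_1,\dots,V_7$ be the coordinate subspaces of $\R^7$ given by the lines
of the Fano plane, and let each $p_j=1$. Then $C\ge8$, but (\ref{CLineq})
holds with the constant $64e^{-7/3}<6.3$ for all $H_j$ of degree at most two.
\end{prop}

(For a failure of Fermionic Gaussians in a different problem, see \cite{Ad}.)
Nonetheless, a good deal can be said about $C$ and $C_{\rm ev}$. We say that
the $V_j$ are {\em complex} if they are all invariant under one orthogonal
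map $J$ with $J^2=-I$. This is the case of subsystems made of whole modes.

\begin{thm}\label{bounds}
Let $\Delta$ be the positive part of $T-I$. Then
\begin{equation}\label{threebounds}
\boxed{\ C_*(0)\le2^{\tr\Delta}\ ,\qquad C_{\rm ev}\le2^{\frac12\tr\Delta}\ ,\qquad C\le2^{\frac12(\tr\Delta+\|\Delta\|)}\ }
\end{equation}
Suppose that $T\ge I$. Then the first bound is an equality. The second is an
equality if the $V_j$ are complex. The third is an equality if
$V_j=\R e\oplus W_j$ for a unit vector $e$ and complex subspaces $W_j$ of
$e^\perp$.
\end{thm}

The case $\Delta=0$ is the sufficiency part of the theorem of Carlen and
Lieb. The opposite case gives a companion to it, in which the normalized
trace is replaced by the ordinary one, $\tr_V=2^{\dim V/2}\tau$.

\begin{cor}\label{counting}
Let the $V_j$ be complex. Then
$$\tr_A\Big(\exp\Big[\sum_{j=1}^NH_j\Big]\Big)\le\prod_{j=1}^N\big(\tr_{V_j}e^{p_jH_j}\big)^{1/p_j}$$
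for all even self-adjoint $H_j\in\CC(V_j)$ if and only if $T\ge I$.
\end{cor}

Finally, the necessity of $T\le I$ in \cite{CL} comes from operators of
degree one. For even operators a different quantity governs the inequality.

\begin{thm}\label{even}
For arbitrary subspaces, $C_{\rm ev}=1$ whenever
\begin{equation}\label{evencond}
\boxed{\ \sum_{j=1}^Nc_j\,P_j\otimes P_j\le\frac12\,I\ }
\end{equation}
Conversely, if the $V_j$ are complex and $C_{\rm ev}=1$, then
$\sum_jc_jP_j\otimes P_j\le I$.
\end{thm}

\begin{exam}
Let $u_1,\dots,u_N$ be unit vectors with $u_j\cdot u_k=N^{-1/2}$ for $j\ne k$.
Let $V_j=u_j\otimes\R^m$, with $m$ arbitrary, and let each $p_j=p$. The Gram
matrices of the $u_j$ and of the $u_j\otimes u_j$ have norms
$1+(N-1)N^{-1/2}$ and $2-1/N$. Thus $T\le I$ requires $p\ge\sqrt N$, while
(\ref{evencond}) holds with $p=4$.
\end{exam}

We have not found $C$ or $C_{\rm ev}$ for all data, and we have not been able
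to replace $1/2$ by $1$ in (\ref{evencond}).

\section{Conditional entropy and generalized Young's inequalities}

A {\em density} is an element $\rho\ge0$ with $\tau(\rho)=1$, and its entropy
is $S(\rho)=-\tau(\rho\ln\rho)$. Its marginal $\rho_V$ is its conditional
expectation given $\CC(V)$. For $V\perp M$ define
$$S(V|M)=S(\rho_{V\oplus M})-S(\rho_M)\ .$$
We often omit the sign $\oplus$ in the arguments. This quantity is minus the
relative entropy of $\rho_{V\oplus M}$ with respect to $\rho_M$. Relative
entropy decreases under trace preserving completely positive maps \cite{Li}.
Applied to a conditional expectation, this gives strong subadditivity
\cite{LR,AM}:
\begin{equation}\label{ssa}
S(V|MM')\le S(V|M)\ .
\end{equation}
The conditional expectation that removes one generator is the average of the
identity and an automorphism. Hence $\rho_{V\oplus M}\le2^{\dim V}\rho_M$, and
\begin{equation}\label{range}
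-\dim V\,\ln2\le S(V|M)\le0\ .
\end{equation}

For a density $\rho$ in $\CC(A\oplus M)$, let
$$F(\rho)=S(A|M)-\sum_{j=1}^Nc_jS(V_j|M)+\tau(\rho K_h)\ .$$
We shall need the fact that $F$ is uniformly continuous in the norm
$\tau|\cdot|$, {\em with a modulus independent of $M$}. This is the argument
of Alicki and Fannes \cite{AF}: $S(V|M)$ is concave, and on a mixture of two
densities it exceeds the average by at most the entropy of the two weights.
By (\ref{range}), it therefore changes little if a small positive element is
added to $\rho$ and the sum is normalized. Now use
$\rho+(\rho-\rho')_-=\rho'+(\rho-\rho')_+$.

The next lemma is the conditional form of the duality in \cite{CL,BSW}.

\begin{lm}\label{dual}
For each fixed $M$, the best constant in (\ref{param}) is
$\exp(\sup_\rho F(\rho))$. For $M=0$ and $h=0$, $\ln C_{\rm ev}$ is the
supremum of $F$ over even densities.
\end{lm}

\pf Recall that $\ln\tau(e^H)=\max_\rho[\tau(\rho H)+S(\rho)]$, with the
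maximum at $\rho=e^H/\tau(e^H)$, and that
$\sup_\omega\tau(\rho\ln\omega)=-S(\rho_M)$. Hence, for $H\in\CC(V\oplus M)$,
\begin{equation}\label{legendre}
\ln Z_M(H)=\sup_\rho\big[\tau(\rho H)+S(V|M)\big]\ .
\end{equation}
For every $\rho$,
\begin{equation}\label{identity}
\tau\Big(\rho\Big[K_h+\sum_jH_j\Big]\Big)+S(A|M)=F(\rho)+\sum_jc_j\big[\tau(\rho\,p_jH_j)+S(V_j|M)\big]\ .
\end{equation}
Thus (\ref{param}) holds with the constant $\exp(\sup F)$.

Conversely, given $\rho>0$, take
\begin{equation}\label{test}
p_jH_j=\ln\rho_{V_j\oplus M}-\ln\rho_M\ .
\end{equation}
Then $Z_M(p_jH_j)\le1$ by (\ref{legendre}) and the monotonicity of relative
entropy. The last sum in (\ref{identity}) vanishes, so the left side of
(\ref{param}) is at least $e^{F(\rho)}$. Strictly positive densities are
dense. For the last statement, note that even $H_j$ have an even maximizing
$\rho$, and that an even $\rho$ gives even $H_j$ in (\ref{test}). \epf

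\begin{lm}\label{makeeven}
For every density $\rho$ in $\CC(A\oplus M)$ there is an even density in
$\CC(A\oplus M\oplus\R)$ with the same value of $F$, the parameter space now
being $M\oplus\R$.
\end{lm}

\pf Let $Q_0$ be the new generator. The map $Q(v)\mapsto iQ(v)Q_0$ extends to
a trace preserving isomorphism of $\CC(A\oplus M)$ onto the even part of
$\CC(A\oplus M\oplus\R)$. It fixes even elements, and it carries the marginal
on a subspace $U$ to the marginal on $U\oplus\R$. \epf

Even densities on orthogonal spaces commute. Their product is a density, its
marginals on direct sums are the products of the marginals, and the entropies
add.

\section{On the inequality for Gaussian densities}

We recall some standard facts; see \cite{Br}. In a suitable orthonormal
basis, $\sigma_Y=\prod_k(1+y_k\,iQ_{2k-1}Q_{2k})$, where the $\pm y_k$ are
eigenvalues of $Y$. From this one reads off that
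$\tau(\sigma_YQ_aQ_b)=\delta_{ab}+Y_{ab}$, and that, with $Q$ extended complex
linearly,
\begin{equation}\label{modular}
(1-y)\,Q(w)\sigma_Y=(1+y)\,\sigma_YQ(w)\qquad\text{if }Yw=yw\ .
\end{equation}
The marginal of $\sigma_Y$ on $V$ is $\sigma_{Y|_V}$. Moreover,
\begin{equation}\label{gaussent}
S(\sigma_Y)=-\frac12\tr\psi(Y)=\frac12\int_0^1\ln\det(I-sY)\frac{\dd s}{s^2}\ ,
\qquad\psi(y)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}\ .
\end{equation}

We now attach an element of $\Pf$ to every strictly positive even density,
Gaussian or not.

\begin{defi}
Let $\rho=\sum_\lambda\lambda\Pi_\lambda$ be the spectral decomposition of an
even density $\rho>0$ in $\CC(A\oplus M)$. Its {\em spectral measure} is
\begin{equation}\label{spec}
(\nu_\rho)_{ab}=\sum_{\lambda,\lambda'}\frac{\lambda+\lambda'}2\,\tau(\Pi_\lambda Q_a\Pi_{\lambda'}Q_b)\,
\delta_{(\lambda-\lambda')/(\lambda+\lambda')}\ ,\qquad1\le a,b\le n\ .
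\end{equation}
\end{defi}

Each matrix $\tau(\Pi_\lambda Q_a\Pi_{\lambda'}Q_b)$ is positive
semidefinite, and is conjugated when $\lambda$ and $\lambda'$ are exchanged.
The total mass is $\frac12\tau(\rho(Q_aQ_b+Q_bQ_a))=\delta_{ab}$. Thus
$\nu_\rho\in\Pf$. The first moment is $\frac12\tau(\rho[Q_a,Q_b])$, so that
$\tau(\rho K_h)=\frac12\tr(hY_{\nu_\rho})$.

\begin{lm}\label{gauss}
If $\sigma=\sigma_Y$ is a Gaussian density in $\CC(A\oplus M)$, then
$\nu_\sigma$ is the compression to $A$ of the spectral resolution of $Y$, and
$F(\sigma)=\Phi(\nu_\sigma)$. Every $\mu\in\Pf$ arises in this way for some
$M$.
\end{lm}

\pf Use (\ref{spec}) to define a measure with values in the matrices on all
of $A\oplus M$. Its total mass is $I$. By (\ref{modular}), on an eigenvector
of $Y$ with eigenvalue $y$ it is concentrated at $y$. So it is the spectral
resolution of $Y$.

It follows that $G_{\nu_\sigma}(s)=(I-sY)^{-1}|_A$. Hence $R=R_{\nu_\sigma}(s)$
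is the Schur complement of the $M$ block in $I-sY$, and $R|_V$ is the Schur
complement of the same block in $(I-sY)|_{V\oplus M}$. By (\ref{gaussent}),
$S(V|M)=\frac12\int_0^1\ln\det(R|_V)s^{-2}\dd s$, and so
$F(\sigma)=\Phi(\nu_\sigma)$.

Given $\mu\in\Pf$, let $Y$ be multiplication by $y$ on the finite dimensional
space $L^2(\mu)$ of $\C^n$ valued functions. It anticommutes with the
conjugation $f(y)\mapsto\overline{f(-y)}$. The real space fixed by this
conjugation contains $A$ as the real constants, so it has the form
$A\oplus M$. Then $\sigma_Y$ has spectral measure $\mu$. \epf

For $b\ge1$, let $\PP_b$ be the compact set of $\nu\in\PP$ such that
$\|G_\nu(s)\|\le b$ for all $s$. Each $\nu\in\Pf$ lies in some $\PP_b$.

\begin{lm}\label{cont}
$\Phi$ is continuous on $\PP$, and $\Phi'$ exists and is continuous on
$\PP\times\PP_b$. With $R=R_\mu(s)$ and $B_V=RP_V(R|_V)^{-1}P_VR$, one has
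\begin{equation}\label{deriv}
\Phi'(\mu;\nu)=\sum_jc_j\Theta_{V_j}-\Theta_A+\frac12\tr\big(h(Y_\nu-Y_\mu)\big)\ ,
\end{equation}
where
$$\Theta_V=\frac12\int_0^1\big[\tr\big(B_VG_\nu(s)\big)-\dim V\big]\frac{\dd s}{s^2}\ .$$
\end{lm}

\pf Uniformly on $\PP$, $G_\mu=I+sY_\mu+O(s^2)$ as $s\to0$. Since $Y_\mu$ and
$Y_\nu$ are antisymmetric and $P_V$ is symmetric, the terms of order $s$
vanish in both $\ln\det(R|_V)$ and $\tr(B_VG_\nu)-\dim V$. For all $s$ we have
$(1-s)I\le R\le2I$ and $0\le B_V\le R$. Thus the integrand in (\ref{Phi}) is
dominated by a multiple of $1+|\ln(1-s)|$, and that in $\Theta_V$ is uniformly
bounded on $\PP\times\PP_b$. Continuity follows by dominated convergence.

Along $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\nu$, the derivative of $R$ at
$\epsilon=0$ is $R-RG_\nu R$. That of $\ln\det(R|_V)$ is therefore
$\dim V-\tr(B_VG_\nu)$. At $\epsilon\le1/2$ it is $(1-\epsilon)^{-1}$ times
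the same expression for $\mu_\epsilon$. The uniform bound justifies
differentiation under the integral. \epf

\section{Generalized subadditivity of the conditional entropy}

In this section we prove

\begin{thm}\label{entropic}
If $\mu\in\PP$ satisfies (\ref{stat}), then $F(\rho)\le\Phi(\mu)$ for every
$M$ and every density $\rho$ in $\CC(A\oplus M)$.
\end{thm}

\pf[Proof of Theorem~\ref{main}] By Lemma~\ref{cont}, $\Phi$ has a maximizer,
and every maximizer satisfies (\ref{stat}). By Lemma~\ref{gauss}, $\max\Phi$
is the supremum of $F$ over Gaussian densities. Theorem~\ref{entropic} now
shows that this is the supremum over all densities, and that (\ref{stat})
implies maximality. Lemma~\ref{dual} gives (\ref{mainformula}). For Gaussian
$\rho$, the operators (\ref{test}) are even and of degree at most two. \epf

\subsection{About a Mehler semigroup with parameters}

In \cite{CL} a density is deformed to the constant $1$ by the
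Clifford--Mehler semigroup. We deform it instead to a nearly optimal
Gaussian, and we retain the parameters of that Gaussian.

Let $\rho>0$ be an even density in $\CC(A\oplus M)$. Let $\sigma$ be a
Gaussian density in $\CC(A'\oplus M')$, where $A'$ is a second copy of $A$
with generators $Q_a'$. Put
$$X=\frac12\sum_{a=1}^nQ_aQ_a'\ ,\qquad\omega_\theta=e^{\theta X}\rho\sigma\,e^{-\theta X}\ ,
\qquad\rho^\theta=(\omega_\theta)_{A\oplus M\oplus M'}\ .$$
Conjugation by the unitary $e^{-\theta X}$ is the rotation
$$Q_a\mapsto\cos\theta\,Q_a+\sin\theta\,Q_a'\ ,\qquad Q_a'\mapsto\cos\theta\,Q_a'-\sin\theta\,Q_a\ .$$
We regard $M\oplus M'$ as the parameter space of $\rho^\theta$. Then
$F(\rho^0)=F(\rho)$ and $F(\rho^{\pi/2})=F(\sigma)$.

This interpolation has a semigroup property:
\begin{equation}\label{semigroup}
F\big((\rho^\theta)^\phi\big)=F(\rho^{\chi})\qquad\text{if }\cos\chi=\cos\theta\cos\phi\ ,
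\end{equation}
for angles in $[0,\pi/2]$. Indeed, let $\sigma''$ in $\CC(A''\oplus M'')$ be
the copy of $\sigma$ used in the second step. Then $(\rho^\theta)^\phi$ is the
marginal of $\rho\sigma\sigma''$ on the sum of $M\oplus M'\oplus M''$ and
$$\{\cos\chi\,v+\cos\phi\sin\theta\,v'+\sin\phi\,v''\ :\ v\in A\}\ .$$
Rotations of the two copies $A'\oplus M'$ and $A''\oplus M''$ into each other
preserve both the Gaussian $\sigma\sigma''$ and the space $M'\oplus M''$. One
of them turns the displayed vector into $\cos\chi\,v+\sin\chi\,v'$. The
marginal becomes $\rho^\chi\sigma''_{M''}$, which proves (\ref{semigroup}).

The following lemma is the heart of the proof.

\begin{lm}\label{probe}
As $\theta\to0$,
$F(\rho^\theta)\ge F(\rho)-\theta^2\,\Phi'(\nu_\sigma;\nu_\rho)+o(\theta^2)$.
\end{lm}

\pf For $V\subset A$ let $V'$ be its copy in $A'$. The rotation preserves
$V\oplus V'$. Hence, with the entropies on the right computed in
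$\omega_\theta$, (\ref{ssa}) gives
\begin{align*}
S_\rho(V|M)+S_\sigma(V'|M')&=S(V|MM')+S(V'|VMM')\\
&\ge S(V|MM')+S(V'|AMM')\ ,
\end{align*}
with equality for $V=A$. The sum of $K_h$ and its copy on $A'$ is also
invariant under the rotation. Therefore
\begin{equation}\label{chain}
F(\rho)+F(\sigma)\le F(\rho^\theta)+f(\theta)\ ,
\end{equation}
where $f(\theta)$ is the value of $F$ at $\omega_\theta$ when $A'$ is taken as
the system and $A\oplus M\oplus M'$ as the parameter space. It remains to show
that
\begin{equation}\label{expansion}
f(\theta)=F(\sigma)+\theta^2\Phi'(\nu_\sigma;\nu_\rho)+o(\theta^2)\ .
\end{equation}

If $\rho$ is Gaussian, so is $\omega_\theta$, and Lemma~\ref{gauss} gives
$f(\theta)=\Phi(\cos^2\theta\,\nu_\sigma+\sin^2\theta\,\nu_\rho)$. This proves
(\ref{expansion}) in that case. In general $f(0)=F(\sigma)$, and $\nu_\rho$ is
also the spectral measure of some Gaussian. So it suffices to show that, for
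fixed $\sigma$, {\em the coefficients of $\theta$ and $\theta^2$ in $f$ depend
on $\rho$ only through $\nu_\rho$.}

The term containing $h$ equals
$\frac12\tr(h(\cos^2\theta\,Y_{\nu_\sigma}+\sin^2\theta\,Y_{\nu_\rho}))$. The
others are entropies of marginals of $\omega_\theta$ on spaces
$A\oplus M\oplus W$ with $W\subset A'\oplus M'$. Such a marginal has an
expansion $\alpha_0+\theta\alpha_1+\cdots$, where $\alpha_0=\rho\sigma_W>0$ and
$\alpha_1$ is the marginal of $[X,\rho\sigma]$. In its entropy the coefficient
of $\theta$ is $-\tau(\alpha_1\ln\alpha_0)$. This vanishes, because $\alpha_1$
is odd in the generators of $A\oplus M$. The coefficient of $\theta^2$ is
\begin{equation}\label{second}
\frac12\tau\big([X,\rho\sigma]\,[X,\ln\alpha_0]\big)
-\frac12\int_0^\infty\tau\big(\alpha_1(\alpha_0+t)^{-1}\alpha_1(\alpha_0+t)^{-1}\big)\dd t\ .
\end{equation}
The $\Pi_\lambda$ are even, so they commute with $\CC(A'\oplus M')$. Each of
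$[X,\rho\sigma]$, $\alpha_1$ and $[X,\ln\alpha_0]$ thus has the form
$\frac12\sum_{a,\lambda,\lambda'}\Pi_\lambda Q_a\Pi_{\lambda'}\,z_a(\lambda,\lambda')$,
where $z_a(\lambda,\lambda')$ is, respectively, the odd element
$$\lambda'Q_a'\sigma-\lambda\sigma Q_a'\ ,\qquad(\lambda'Q_a'\sigma-\lambda\sigma Q_a')_W\ ,
\qquad\ln(\lambda'/\lambda)\,Q_a'+[Q_a',\ln\sigma_W]\ .$$
Also $(\alpha_0+t)^{-1}=\sum_\lambda\Pi_\lambda(\lambda\sigma_W+t)^{-1}$. The
trace factors over $\CC(A\oplus M)$ and $\CC(A'\oplus M')$, and so
(\ref{second}) equals
$$\sum_{a,b}\sum_{\lambda,\lambda'}\tau(\Pi_\lambda Q_a\Pi_{\lambda'}Q_b)\,k_{ab}(\lambda,\lambda')\ ,$$
where the functions $k_{ab}$ depend only on $\sigma$ and $W$. They are
homogeneous of degree one; for the second term in (\ref{second}), rescale $t$.
By (\ref{spec}) the sum is
$\sum_{a,b}\int k_{ab}(1+y,1-y)\,(\nu_\rho)_{ab}(\dd y)$, as required. \epf

We also need a bound that does not depend on the Gaussian.

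\begin{lm}\label{regular}
Given an even density $\rho>0$ and $\theta_0<\pi/2$, there is a $b$ such that
$\nu_{\rho^\theta}\in\PP_b$ for all $0\le\theta\le\theta_0$ and all $\sigma$.
\end{lm}

\pf Choose $\ell>0$ with $\ell\le\rho\le\ell^{-1}$, and let $1^\theta$ be the
result of the interpolation when $\rho$ is replaced by $1$. Then
$\ell\,1^\theta\le\rho^\theta\le\ell^{-1}1^\theta$.

One obtains $1^\theta$ from $\sigma$ by replacing $Q_a'$ with
$\sin\theta\,Q_a$ in each monomial. On even elements, multiplication of the
monomials containing $Q_a$ by $\sin\theta$ is the map
$\alpha\mapsto(1-r)\alpha+rQ_a\alpha Q_a$, with $r=(1-\sin\theta)/2$. Hence
$1^\theta\le r^{-1}Q_a1^\theta Q_a$. Writing $\alpha=\rho^\theta$ and
$\kappa=1/(r\ell^2)$, we get $\alpha\le\kappa Q_a\alpha Q_a$, that is,
$Q_a\alpha^{-1}Q_a\le\kappa\alpha^{-1}$.

Since $(1-sy)^{-1}\le2(1-y)^{-1}$, (\ref{spec}) gives
$$\tr G_{\nu_\alpha}(s)\le\frac12\sum_{a=1}^n\big[\tau(\alpha^2Q_a\alpha^{-1}Q_a)+3\big]\le\frac n2(\kappa+3)\ .$$
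\epf

\subsection{Proof of the Gaussian principle}

\pf[Proof of Theorem~\ref{entropic}] By Lemma~\ref{makeeven} and continuity we
may assume that $\rho$ is even and strictly positive. Fix $\theta_0<\pi/2$,
and take $b$ from Lemma~\ref{regular}. Choose $\mu_k\in\Pf$ converging to
$\mu$, and Gaussians $\sigma_k$ with spectral measures $\mu_k$. By
(\ref{stat}) and the uniform continuity of $\Phi'$ on $\PP\times\PP_b$, there
are $\delta_k\downarrow0$ such that
$$\Phi'(\mu_k;\nu)\le\delta_k\qquad\text{for all }\nu\in\Pf\cap\PP_b\ .$$

Use $\sigma_k$ in the interpolation, and put $g(t)=F(\rho^\theta)$ with
$\cos\theta=e^{-t}$. Let $t_0$ correspond to $\theta_0$. Apply
Lemma~\ref{probe} to $\rho^\theta$ and use (\ref{semigroup}). This shows that
the lower right derivative of the continuous function $g$ is at least
$-2\delta_k$ on $[0,t_0)$. Hence
$$F(\rho)\le F(\rho^{\theta_0})+2t_0\delta_k\ .$$
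Since $\|X\|\le n/2$, we have
$\tau|\rho^{\theta_0}-\rho^{\pi/2}|\le n(\pi/2-\theta_0)$. The modulus of
continuity of $F$ does not depend on the parameter space. So
$F(\rho^{\theta_0})\le\Phi(\mu_k)+\epsilon(\theta_0)$, where
$\epsilon(\theta_0)$ is independent of $k$ and tends to $0$ as
$\theta_0\to\pi/2$. Let $k\to\infty$, and then $\theta_0\to\pi/2$. \epf

\pf[Proof of Theorem~\ref{reference}] Replace $H_j$ by
$H_j-c_j\ln\sigma_{Y_j}$. Then (\ref{refineq}) becomes (\ref{param}) with
$$h=\ath Y-\sum_jc_j(\ath Y_j)P_j\ ,$$
and with the constant $e^{F(\sigma_Y)}$. By Theorem~\ref{main}, it holds if
and only if the spectral resolution $\mu$ of $Y$ satisfies (\ref{stat}).

Here $R=I-sY$. Fix $V$, and put $Y_V=P_VYP_V$ and $g=(I-sY_V)^{-1}P_V$.
Writing $R=(1-sy)-s(Y-y)$ in $B_V=RgR$, we find
$$\tr(B_VG_\nu)-\dim V=s\tr\big(g(Y_\nu-Y)\big)+s^2\int\tr\Big((Y-y)\frac g{1-sy}(Y-y)\,\nu(\dd y)\Big)\ .$$
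In the first term only the antisymmetric part $sY_V(I-s^2Y_V^2)^{-1}$ of $g$
matters. This term contributes $\frac12\tr((\ath Y_V)(Y_\nu-Y))$ to
$\Theta_V$, and these contributions cancel the last term of (\ref{deriv}). The
integral over $y$ is even in $s$, by the symmetry of $\nu$. Therefore
$$\Phi'(\mu;\nu)=\frac12\int\tr\big((Y-y)\,m(y)\,(Y-y)\,\nu(\dd y)\big)\ ,$$
where $m(y)=\sum_jc_j\varphi_y(Y_j)P_j-\varphi_y(Y)$. This proves sufficiency.

For necessity, take $v\in\C^n$, $|y|<1$ and
$$\nu=\Xi^{-1/2}\big(\mu+\epsilon vv^*\delta_y+\epsilon\bar v\bar v^*\delta_{-y}\big)\Xi^{-1/2}\ ,
\qquad\Xi=I+\epsilon(vv^*+\bar v\bar v^*)\ .$$
Since $(Y-x)\mu(\{x\})=0$, we get
$\Phi'(\mu;\nu)=\epsilon\,v^*(Y-y)m(y)(Y-y)v+O(\epsilon^2)$. Thus $m(y)\le0$
off the spectrum of $Y$, and everywhere by continuity. \epf

\section{Bounds on the best constants}

From now on $h=0$. We begin with the counterexample. Its commuting monomials
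are those of a Majorana code in the sense of \cite{BTL}.

\pf[Proof of Proposition~\ref{fano}] For the line $\{a,b,c\}$ belonging to
$V_j$, let $U_j=iQ_aQ_bQ_c$. These are self-adjoint unitaries, and they
commute because any two lines meet in one point. The lines span the Hamming
code, which has $16$ words, so the $U_j$ generate an algebra of dimension
$16$. One of its minimal projections has trace at least $1/16$. Take
$H_j=\pm tU_j$, with the signs that the $U_j$ have on this projection. Then
$e^{7t}/16\le C\cosh^7t$, and $t\to\infty$ gives $C\ge8$.

Now let the $H_j$ have degree at most two, and let $\rho$ be proportional to
$\exp\sum_jH_j$. By (\ref{identity}) it suffices to bound $F(\rho)$. The
isomorphism in Lemma~\ref{makeeven} turns $\rho$ into a Gaussian $\sigma_Y$ on
$\R^8$, where $Y$ has eigenvalues $\pm y_1,\dots,\pm y_4$. From
(\ref{gaussent}), $y^2/2+y^4/12\le\psi(y)\le y^2\ln2$. Each pair of points
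lies on one line, and each point on three. Hence
$$-\sum_jS(\rho_{V_j})\le\ln2\Big(\sum_{1\le a<b}|Y_{ab}|^2+3\sum_a|Y_{0a}|^2\Big)
\le\ln2\Big(\sum_{k=1}^4y_k^2+2\Big)\ .$$
Since $S(\rho)=-\sum_k\psi(y_k)$ and $y^2\ln2-\psi(y)\le\ln2-7/12$ on
$[-1,1]$, we get $F(\rho)\le6\ln2-7/3$. \epf

\subsection{About the loss semigroup}

Suppose that $A$ has an orthogonal complex structure $J$. Put
$$a(u)=\frac12\big(Q(u)+iQ(Ju)\big)\ ,\qquad
\LL_u\rho=a(u)\rho\,a(u)^*-\frac12\big(a(u)^*a(u)\rho+\rho\,a(u)^*a(u)\big)\ .$$
For a complex orthonormal basis $(e_k)$ of $A$, and $\vec\eta=(\eta_k)$ with
$0<\eta_k\le1$, let
$$\rho(\vec\eta)=\exp\Big(-\sum_k\ln\eta_k\,\LL_{e_k}\Big)\rho\ .$$
When all $\eta_k$ equal $\eta$ we write $\rho(\eta)$; this does not depend on
the basis.

For even $\rho$ there is a standard second description. Let $\Omega$ be the
vacuum, the pure density with $a(u)\Omega=0$ for all $u$, and let $\Omega'$ be
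its copy on $A'$. Then $\rho(\vec\eta)$ is the marginal of $\rho\Omega'$ on
the parameter space together with the modes
$\sqrt{\eta_k}\,e_k+\sqrt{1-\eta_k}\,e_k'$. Indeed, in an even normally
ordered observable, either operation multiplies each factor $a(e_k)$ or
$a(e_k)^*$ by $\sqrt{\eta_k}$. The complementary modes carry
$\rho(1-\vec\eta)$.

The next lemma divides the entropy among the directions of $A$. Its
construction follows Owen's formula \cite{O} for the Shapley value of a game.

\begin{lm}\label{shapley}
Let $\rho>0$ be an even density in $\CC(A\oplus M)$, with $\dim M$ even. There
are real symmetric operators $D_0,D_1$ on $A$ such that
$$0\le D_0\le D_1\ ,\qquad D_0+D_1\le(\ln2)I\ ,$$
and, for every $J$ invariant subspace $V$,
$$-S(\rho_V)\le\tr(P_VD_0)\ ,\qquad-S(V|M)\le\tr(P_VD_1)\ ,$$
with equality for $V=A$.
\end{lm}

\pf For a subspace $U$ containing $u$ and $Ju$, let
$$j_U(u,\eta)=\eta^{-1}\tau\big(\LL_u(\rho(\eta)_U)\ln\rho(\eta)_U\big)\ .$$
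This is a quadratic form in $u$, unchanged by $u\mapsto Ju$. If $u=e_1$, it is
the partial derivative of $S(\rho(\vec\eta)_U)$ with respect to $\eta_1$, on
the diagonal. If $u,Ju\in U'\subset U$, monotonicity of the relative entropy
under $e^{t\LL_u}$ shows that
\begin{equation}\label{dp}
S(\rho(\vec\eta)_{U'})-S(\rho(\vec\eta)_U)\quad\text{is non decreasing in }\eta_1\ .
\end{equation}
This holds for any even density, strictly positive or not. In particular
$j_U\le j_{U'}$.

Next, write $\rho$ as the marginal of a pure even density on
$A\oplus M\oplus W$, with $\dim W$ even. Its product with $\Omega'$ is pure
and even. Complementary even dimensional marginals of such a density have the
same non zero spectrum, up to normalization. Hence
$$S(\rho(\vec\eta)_{A\oplus W})=S(\rho(1-\vec\eta)_{A\oplus M})+\text{constant}\ .$$
Insert this into (\ref{dp}) with $U'=A$ and $U=A\oplus W$, and differentiate:
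\begin{equation}\label{weakmon}
j_A(u,\eta)+j_{A\oplus M}(u,1-\eta)\ge0\ .
\end{equation}

Define
$$2u\cdot D_0u=|u|^2\ln2-\int_0^1j_A(u,\eta)\dd\eta\ ,\qquad
2u\cdot D_1u=|u|^2\ln2-\int_0^1j_{A\oplus M}(u,\eta)\dd\eta\ .$$
The integrals converge absolutely. Indeed, both integrands are bounded above
by $j_{{\rm span}(u,Ju)}$, which has only a logarithmic singularity, and
(\ref{weakmon}) turns this into a lower bound. We have $D_0\le D_1$ by
(\ref{dp}), and $D_0+D_1\le(\ln2)I$ by (\ref{weakmon}).

Choose the basis so that each $e_k$ lies in $V$ or in $V^\perp$. The $\eta_k$
with $e_k\perp V$ do not affect the marginal on $V\oplus M$. So, along
$\rho(\eta)$,
$$\frac{\dd}{\dd\eta}S(V|M)=\sum_{e_k\in V}j_{V\oplus M}(e_k,\eta)\ge\sum_{e_k\in V}j_{A\oplus M}(e_k,\eta)\ ,$$
with equality for $V=A$. As $\eta\to0$, $\rho(\eta)\to\Omega\rho_M$, and
$S(V|M)\to-\frac12\dim V\ln2$. Integration gives $-S(V|M)\le\tr(P_VD_1)$, and
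the bound for $D_0$ is proved in the same way. Finally, $D_0\ge0$ follows from
$S(\rho_V)\le0$ with $V={\rm span}(u,Ju)$. \epf

\subsection{Proof of the bounds}

\pf[Proof of Theorem~\ref{bounds}] Let $\rho>0$ be even in $\CC(A\oplus M)$.
Apply Lemma~\ref{shapley} to the product of two copies of $\rho$, with
$J(v,w)=(-w,v)$ on $A\oplus A$. The subspaces $V_j\oplus V_j$ are complex, so
$$2F(\rho)\le\tr\big((T\oplus T-I)D_1\big)\le\tr\big((\Delta\oplus\Delta)D_1\big)\ .$$
We now use Lemmas~\ref{dual} and \ref{makeeven}. The first bound follows from
$D_1\le(\ln2)I$. For the second, $M=0$, and then $D_1=D_0\le\frac12(\ln2)I$.
For the third, $\dim M=1$ and $\rho_M=1$. In this case (\ref{range}) gives
$\tr(D_1-D_0)=-2S(M|A)\le2\ln2$, and we use
$D_1\le\frac12(\ln2)I+\frac12(D_1-D_0)$.

Let $T\ge I$. For $\mu=\frac12(\delta_1+\delta_{-1})I$ we have
$R_\mu=(1-s^2)I$ and $\Phi(\mu)=\ln2\,\tr(T-I)$. For complex subspaces,
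$F(\Omega)=\frac12\ln2\,\tr(T-I)$. In the last case take
$\rho=(1+Q(e))\Omega$, with $\Omega$ the vacuum of $e^\perp$. Then
$-S(\rho_V)=\frac12(\dim V+1)\ln2$ for $V=V_j$ and for $V=A$, while
$\|\Delta\|=\sum_jc_j-1$. \epf

\pf[Proof of Corollary~\ref{counting}] The inequality says that
$C_{\rm ev}\le2^{\frac12\tr(T-I)}$, so Theorem~\ref{bounds} gives sufficiency.
For necessity, apply Lemma~\ref{dual} to
$\rho=(1-\epsilon)\Omega+\epsilon\,a(u)^*\Omega\,a(u)$, with $|u|=1$. With
$s_2$ denoting the binary entropy, we get
$s_2(\epsilon)\le\sum_jc_js_2(\epsilon|P_ju|^2)$. Divide by
$\epsilon\ln(1/\epsilon)$ and let $\epsilon\to0$. \epf

\section{Generalized subadditivity for even densities}

For real symmetric matrices ${\bf X}=(X_1,\dots,X_N)$ with $X_j\ge0$, let
$\vartheta({\bf X})=\|\sum_jc_jX_j\otimes X_j\|$. By Lemma~\ref{dual}, the
first part of Theorem~\ref{even} follows from

\begin{thm}\label{evenent}
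For every even density $\rho$ in $\CC(A)$,
$$\sum_{j=1}^Nc_jS(\rho_{V_j})\ge2\,\vartheta(P_1,\dots,P_N)\,S(\rho)\ .$$
\end{thm}

We identify tensors with real matrices $G$, so that $X\otimes X'$ acts by
$G\mapsto XGX'$. The polar decomposition of $G$ and the Schwarz inequality
give
\begin{equation}\label{cs}
\sum_jc_j\tr(G^tX_jGX_j')\le\Big(\sum_jc_j\tr\big[(|G^t|X_j)^2\big]\Big)^{1/2}
\Big(\sum_jc_j\tr\big[(|G|X_j')^2\big]\Big)^{1/2}\ .
\end{equation}
Hence $\|\sum_jc_jX_j\otimes X_j'\|^2\le\vartheta({\bf X})\vartheta({\bf X}')$.
This is Haagerup's inequality; see \cite{Pi}, whose self-duality of the
operator Hilbert space also lies behind the variation used below. It implies
that $\vartheta({\bf X}\oplus{\bf X}')=\max(\vartheta({\bf X}),\vartheta({\bf X}'))$.
Clearly, compression to a subspace does not increase $\vartheta$.

\pf[Proof of the converse in Theorem~\ref{even}] Expanding $F\le0$ at
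$\rho=1+\epsilon K_{iG}$ gives $\sum_jc_j\tr(G^tP_jGP_j)\le\tr(G^tG)$ for all
antisymmetric $G$. By (\ref{cs}), the largest eigenvalue of
$G\mapsto\sum_jc_jP_jGP_j$ has an eigenvector $G\ge0$. Then $J(G+JGJ^t)$ is a
non zero antisymmetric eigenvector with the same eigenvalue. \epf

\subsection{About second quantization on odd elements}

Identify $\CC(A)$ with the exterior algebra by means of the monomials
$Q^\alpha$, $\alpha\subset\{1,\dots,n\}$, and let $\Gamma(L)$ be the map
induced by a real matrix $L$. If $\|L\|\le1$, then $\Gamma(L)$ is an embedding
followed by a conditional expectation. It is therefore unital, trace
preserving and completely positive. Write $\Gamma_\eta=\Gamma(\sqrt\eta\,I)$;
this is the Clifford--Mehler semigroup.

For an even density $\omega=\sum_\lambda\lambda\Pi_\lambda>0$ and an odd
$\xi=-\xi^*$, define
\begin{align*}
\|\xi\|_{\omega,s}^2&=\max_{Z\ \rm odd}\big[2\,{\rm Re}\,\tau(Z^*\xi)-s\,\tau(\omega Z^*Z)-(1-s)\tau(\omega ZZ^*)\big]\\
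&=\sum_{\lambda,\lambda'}\frac{\tau(\xi^*\Pi_\lambda\xi\Pi_{\lambda'})}{(1-s)\lambda+s\lambda'}\ ,
\end{align*}
and $\|\xi\|_\omega^2=\int_0^1\|\xi\|_{\omega,s}^2\dd s$. The integrand is
convex in $s$ and symmetric about $1/2$, so it is non increasing on $[0,1/2]$.
By the Schwarz inequality for completely positive maps,
$\|\Gamma(L)\xi\|_{\Gamma(L)\omega}\le\|\xi\|_\omega$ when $\|L\|\le1$.
Because $\xi$ is odd, more is true.

\begin{lm}\label{odd}
Let $\beta(\eta)=\eta\ln(1/\eta)/(1-\eta)$. For $0<\eta\le1/2$,
$$\|\Gamma_\eta\xi\|^2_{\Gamma_\eta\omega}\le\beta(\eta)\|\xi\|_\omega^2\ .$$
For $\eta=1/3$ the factor $\beta(\eta)$ may be replaced by $1/3$.
\end{lm}

\pf Let $Z$ be odd, and $W=\Gamma_\eta Z=\sum_\alpha w_\alpha Q^\alpha$. Put
$W_\gamma=\sum_{\alpha\supset\gamma}w_\alpha Q^\alpha$, and
$$p(t)=\sum_\gamma t^{|\gamma|}\tau(\omega W_\gamma^*W_\gamma)
=\sum_{\alpha,\alpha'}\bar w_\alpha w_{\alpha'}(1+t)^{|\alpha\cap\alpha'|}\tau\big(\omega(Q^\alpha)^*Q^{\alpha'}\big)\ .$$
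Define $q(t)$ in the same way with $W_\gamma W_\gamma^*$. Both polynomials
have non negative coefficients. At $t=1/\eta-1$ their values are
$\tau((\Gamma_\eta\omega)Z^*Z)$ and $\tau((\Gamma_\eta\omega)ZZ^*)$.
Exchanging two odd monomials produces the sign
$-(-1)^{|\alpha\cap\alpha'|}$, and therefore
\begin{equation}\label{reflect}
q(t)=-p(-2-t)\ .
\end{equation}

Let $m=p(0)+q(0)$. Then $m=p(0)-p(-2)\le p(2)-p(0)$, and likewise for $q$. So
$$sp(2)+(1-s)q(2)\ge(1+s)p(0)+(2-s)q(0)\ .$$
For $\eta=1/3$ this gives
$\|\Gamma_\eta\xi\|^2_{\Gamma_\eta\omega,s}\le\frac13\|\xi\|^2_{\omega,(1+s)/3}\le\frac13\|\xi\|^2_{\omega,s}$.

By (\ref{reflect}) we also have $(p+q)(-1)=0$. Hence $(p+q)(1)-m\ge m$, and
$(p+q)(t)-m\ge tm$ for $t\ge1$. For $s\le1/2$ it follows that
$$sp(t)+(1-s)q(t)\ge(1+2ts)\big[s'p(0)+(1-s')q(0)\big]\ ,\qquad s'=\frac{(1+t)s}{1+2ts}\ .$$
With $t=1/\eta-1$, we obtain
$$\|\Gamma_\eta\xi\|^2_{\Gamma_\eta\omega}\le2\int_0^{1/2}\frac{\|\xi\|^2_{\omega,s'}}{1+2ts}\,\dd s
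=2\int_0^{1/2}\frac{1+2ts}{1+t}\,\|\xi\|^2_{\omega,s'}\,\dd s'\ .$$
In the last integral the first factor increases with $s'$, and has mean
$t^{-1}\ln(1+t)=\beta(\eta)$. The second factor is non increasing.
Chebyshev's integral inequality finishes the proof. \epf

For an even density $\rho$ and a real symmetric $0\le X\le I$, let
$$\E(X,\rho)=-S\big(\Gamma(X^{1/2})\rho\big)\ .$$
Here $X^{1/2}$ may be replaced by any $L$ with $L^tL=X$. Note that
$\E(P_V,\rho)=-S(\rho_V)$. Let $\nabla_v\rho=\frac12[Q(v),\rho]$.

\begin{lm}\label{gradient}
Let $\rho>0$ be even. Then $\E(X,\rho)$ is continuously differentiable in $X$,
and its gradient $\I(X)$ is given by
$$v\cdot\I(X)v=\frac12\big\|\Gamma(X^{1/2})\nabla_v\rho\big\|^2_{\Gamma(X^{1/2})\rho}\ .$$
Moreover:

\smallskip\noindent{\rm(a)} $0\le\I(X)\le\I(I)$;

\smallskip\noindent{\rm(b)} $\I(X)\le\beta(\eta)\I(I)$ if $X\le\eta I$ and $0<\eta\le1/2$;

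\smallskip\noindent{\rm(c)} $\E(X/3,\rho)\le\frac19\E(X,\rho)$.
\end{lm}

\pf Let $L=X^{1/2}$ be invertible, $\omega=\Gamma(L)\rho$, and $G$ symmetric.
The operator $\nabla_v$ is the interior product in the exterior algebra. So
the generator of $\Gamma(e^{tG})$ is $\sum_{a,b}G_{ab}\nabla_a^*\nabla_b$, and
$\nabla_v\omega=\Gamma(L)\nabla_{Lv}\rho$. The spectral formula for the norm
gives $\|\nabla_v\omega\|_\omega^2=\tau((\nabla_v\ln\omega)^*\nabla_v\omega)$.
Hence
$$\frac{\dd}{\dd t}\E(Le^{2tG}L,\rho)\Big|_{t=0}
=\sum_{a,b}G_{ab}\,\tau\big((\nabla_a\ln\omega)^*\nabla_b\omega\big)=\tr\big(\I(X)\,2LGL\big)\ .$$
This identifies the gradient, which extends continuously to singular $X$.
Statements (a) and (b) follow from the contraction property and
Lemma~\ref{odd}. That lemma also gives $\I(X/3)\le\frac13\I(X)$, and (c)
follows from $\E(X,\rho)=\int_0^1\tr(X\I(tX))\dd t$. \epf

\subsection{Proof of the sufficiency}

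The idea is to optimize not only over the density, but also over the
projections, which we allow to become contractions.

\pf[Proof of Theorem~\ref{evenent}] Fix $3/4\le r<1$. For $\theta>0$, call
${\bf X}$ {\em admissible} if $0\le X_j\le rI$ and
$\vartheta({\bf X})\le\theta$. Let $\lambda(\theta)$ be the supremum of
$$\frac{\sum_jc_j\E(X_j,\rho)}{\E(I,\rho)}$$
over all dimensions up to $n$, all admissible ${\bf X}$, and all even
densities $\rho\ne1$. Evidently $\lambda(\theta)\le\sum_jc_j$. We claim that
$\lambda(\theta)\le2\theta$. The theorem then follows on taking $X_j=rP_j$ and
letting $r\to1$.

Suppose that $\lambda=\lambda(\theta)>2\theta$. As $\zeta\to0$ with
$\tau(\zeta)=0$,
$$\E(X,1+\zeta)=\tfrac12\tau(\zeta\,\Gamma(X)\zeta)+O(\|\zeta\|^3)\ .$$
On monomials of degree at least two, $\sum_jc_j\Gamma(X_j)\le\theta$. So the
ratio is at most $\theta+o(1)$ near $\rho=1$, and the supremum is attained.
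Choose a maximizer $({\bf X},\rho)$ of the least possible dimension.

Since $r<1$, the densities $\Gamma(X_j^{1/2})\rho$ are strictly positive, so
the numerator is smooth at $\rho$. If $\rho$ had a kernel, the denominator
would have derivative $-\infty$ in the direction $1-\rho$. Thus $\rho>0$.
Furthermore $\I(I)>0$. Otherwise $\nabla_v\rho=0$ for some $v\ne0$, and we
could compress everything to $v^\perp$. Put
$$k=\I(I)^{1/2}\ ,\qquad B_j=k^{-1}\I(X_j)k^{-1}\ ,\qquad b=\vartheta({\bf B})\ .$$
By Lemma~\ref{gradient}(a), $0\le B_j\le I$.

First we vary the density. For symmetric $G$ and small $|t|$,
$\Gamma(e^{tG})\rho$ is a density, and
$\E(X,\Gamma(e^{tG})\rho)=\E(e^{tG}Xe^{tG},\rho)$. Therefore
\begin{equation}\label{EL}
\sum_jc_j\tr\big(\I(X_j)X_jG\big)=\lambda\tr(k^2G)\ .
\end{equation}
On $N$-tuples of symmetric matrices, use the inner product
$$\langle{\bf X},{\bf X}'\rangle=\frac1{\tr k^2}\sum_jc_j\tr(kX_jkX_j')\ .$$
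Then $\langle{\bf X},{\bf X}\rangle\le\theta$ and
$\langle{\bf B},{\bf B}\rangle\le b$, while (\ref{EL}) with $G=I$ says that
$\langle{\bf X},{\bf B}\rangle=\lambda$. Hence $\lambda^2\le\theta b$. In
particular $\sqrt{\theta/b}\le\theta/\lambda<1/2$, and
${\bf X}'=\sqrt{\theta/b}\;{\bf B}$ is admissible.

Next we vary the contractions. For a real matrix $L$ and small $t\ge0$, let
$$X_j(t)=(I-tL^tL)^{1/2}X_j(I-tL^tL)^{1/2}+tL^tX_j'L\ .$$
This is a compression of ${\bf X}\oplus{\bf X}'$, so it is admissible.
Differentiate at $t=0$, and use (\ref{EL}) with $G=L^tL$:
$$\sum_jc_j\tr\big(\I(X_j)L^tX_j'L\big)\le\lambda\tr(k^2L^tL)\ .$$
Since $Lk$ is an arbitrary matrix, this says that
$\|\sum_jc_jX_j'\otimes B_j\|\le\lambda$, that is, $\sqrt{\theta b}\le\lambda$.

Thus $\lambda^2=\theta b$. Then $\langle{\bf X},{\bf X}'\rangle=\theta$, which
forces ${\bf X}={\bf X}'$, or
$$X_j=\frac\theta\lambda\,B_j\ .$$
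Let $\eta=\max_j\|X_j\|$, so that $0<\eta<1/2$. Lemma~\ref{gradient}(b) now
gives $2\eta\le\beta(\eta)$, or $\ln(1/\eta)\ge2(1-\eta)$. This fails on
$[1/4,1/2]$, and so $\eta<1/4$. Hence $3{\bf X}$ is admissible for $9\theta$,
and Lemma~\ref{gradient}(c) gives
$$\lambda(9\theta)\ge9\lambda(\theta)>2(9\theta)\ .$$
Repeating the argument, $\lambda(9^l\theta)\ge9^l\lambda(\theta)$ for every
$l$. This contradicts $\lambda\le\sum_jc_j$. \epf

\end{document}
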